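\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Mob}{\text{\upshape M\"ob}}
\newcommand{\X}{\mathfrak X}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Met}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[A complete semi-invariant metric below the Sobolev threshold]{A complete semi-invariant metric below the Sobolev threshold, and curvature rigidity}
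\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kinetic energies of compressible fluids and of shallow water are Riemannian metrics on a diffeomorphism group that are \emph{semi-invariant}: they are preserved by volume preserving relabellings.
In dimension $d$, their geodesics are known to be global when the Sobolev order exceeds $d/2+1$, while right invariant metrics of order below $d/2+1$ exhibit breakdown.
We show that dependence on the density can remove this barrier.
On the two-sphere we find an elliptic metric of order one whose geodesics all remain smooth for all time.
Modulo M\"obius maps, any two diffeomorphisms are joined by a unique minimizing geodesic, the distance is the $L^2$ norm of the logarithmic dilatation, and the curvature is non-positive.
We then prove that this geometry is exceptional.
Among isotropic elliptic metrics of any order, with arbitrary density-dependent coefficients, on any closed manifold of dimension at least two, only this metric and Otto's $L^2$ metric can have sectional curvature of one sign.
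On probability densities, no metric induced from order two or higher has curvature of one sign, and the distance induced by the new metric vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Arnold \cite{Ar} described an ideal fluid as a geodesic on a group of diffeomorphisms, and Ebin and Marsden \cite{EM} turned this description into an existence theory.
For a right invariant Sobolev metric of order $k$ on the diffeomorphisms of a $d$-manifold, the long-time picture is governed by the number $d/2+1$.
Above it, the energy bounds the Lipschitz norm of the velocity, and geodesics are global \cite{BV}.
Below it, smooth solutions can break down.
Bauer, Preston and Valletta \cite{BPV1,BPV2} proved this on $\RR^d$ for the inertia operator $(-\Delta)^k$ and every integer $k<d/2+1$, in support of the conjecture that the threshold is sharp; see \cite{BHPV} for fractional orders.

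The kinetic energy of a compressible fluid depends on its density, so it is invariant only under the volume preserving subgroup.
Bauer and Modin \cite{BM} call such metrics \emph{semi-invariant}.
They developed the local theory and proved global existence for $k>d/2+1$, by comparison with a right invariant metric.
In their outlook they ask for completeness results that do not rest on this comparison, and for a study of curvature and of geodesic distance.
One question lies behind all three: can dependence on the density produce a better geometry than right invariance allows?

We show that it can.
There is a geodesically complete, non-positively curved metric of order one on the two-sphere, where the threshold is two.
We also find all metrics, in a class containing the Sobolev metrics of \cite{BM}, whose curvature has a sign.
These results touch several subjects.

\textbf{Global existence:}
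To our knowledge, no elliptic metric of differential type and of order below $d/2+1$ was known to be geodesically complete in a dimension $d\geq2$.
The energy of our metric bounds only the $H^1$ norm of the velocity.
What prevents breakdown is a pointwise conservation law: the trace-free strain rate is frozen into the flow.

\textbf{Integrable models:}
The Hunter--Saxton equation is solved by a change of variables that straightens its metric \cite{Le,BBM}.
The extension to higher dimensions in \cite{KLMP2} sees only $\divv u$, so it is degenerate in infinitely many directions.
Closest to our example is the work of Bauer, Le Brigant and Maor \cite{BLM}, who realize the $\alpha$-connections of information geometry and the Proudman--Johnson equations on the line through non-invariant, density-weighted metrics.
Ours is an elliptic, two-dimensional counterpart of the metric $\int\rho\,u_x^2\,dx$.

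\textbf{Conformal geometry:}
The completeness proof combines two classical facts.
Diffeomorphisms of the sphere modulo M\"obius maps parametrize conformal structures (Earle and Eells \cite{EE}), a correspondence also used in image registration \cite{Lui}.
Metrics with a fixed area form make up a symmetric space with explicit geodesics (Ebin \cite{Eb}, Freed and Groisser \cite{FG}), which also underlies Donaldson's moment map picture \cite{Do}.
Our contribution here is the observation that the resulting metric on diffeomorphisms is a local, elliptic, semi-invariant fluid energy.
Once that is seen, the proof is short.

\textbf{Curvature and stability:}
The sign of the curvature has served as an indicator of Lagrangian stability since \cite{Ar}.
Khesin, Lenells, Misio{\l}ek and Preston \cite{KLMP1} showed that most right invariant metrics of order at most one on the circle and on flat tori have curvature of both signs.
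We settle the question for all integer orders, all closed oriented manifolds of dimension at least two, and all coefficient functions.
The method is to let two rapidly oscillating waves with disjoint supports interact through their mean stresses, in the spirit of the radiation stress of water wave theory.

\textbf{Optimal transport:}
Otto's metric on probability densities has non-negative curvature when the underlying manifold does \cite{Ot,Lo}.
One aim of \cite{BM} was to construct analogues of higher order.
We show that those induced from order $k\geq2$ never have a curvature sign.

\subsection{Main results}
Throughout, $(M,g)$ is a closed, connected, oriented Riemannian manifold of dimension $d\geq2$, with volume form $\mu$ of total mass one.
We write $\Diff(M)$ for the orientation preserving diffeomorphisms, $\Diff_\mu(M)$ for those preserving $\mu$, and $\X(M)$ for the smooth vector fields.
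The density $\rho$ of $\varphi\in\Diff(M)$ is defined by $\varphi_*\mu=\rho\mu$.
We regard $\nabla u$ as the endomorphism $X\mapsto\nabla_Xu$, and $a\otimes n$ as $X\mapsto(n\cdot X)a$.

We study the semi-invariant metrics
\begin{equation}\label{eq:G}
G_\varphi(u\circ\varphi,v\circ\varphi)=\sum_{i=0}^k\int_M\pair{C_i(\rho)\nabla^iu,\nabla^iv}\,\mu=\pair{A(\rho)u,v}_{L^2}.
\end{equation}

\begin{assumption}\label{ass}
The order $k\geq0$ is an integer, and the following hold.
\begin{enumerate}
\item (Isotropy.) Each $C_i(r)$ is a symmetric, non-negative, $O(d)$-equivariant endomorphism of $(\RR^d)^{\otimes(i+1)}$, depending smoothly on $r>0$.
\item (Ellipticity.) $\pair{C_k(r)(a\otimes\eta^{\otimes k}),a\otimes\eta^{\otimes k}}>0$ for all $a,\eta\neq0$.
\item (Non-degeneracy up to symmetry.) There is a finite-dimensional Lie group $H\subset\Diff(M)$, possibly trivial, such that $G$ is invariant under left composition with $H$ and the kernel of every $A(\rho)$ is the Lie algebra $\mathfrak h$ of $H$.
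\end{enumerate}
\end{assumption}
When $H$ is not trivial, $G$ is understood as a Riemannian metric on $H\backslash\Diff(M)$.

\begin{example}
Scalar coefficients $C_i=a_i(r)$ with $a_0,a_k>0$ give the Sobolev metrics of \cite{BM}.
They include the right invariant metrics, and the energy of Serre--Green--Naghdi type with $a_0=r$, $a_1=r^3/3$.
\end{example}

\begin{example}
For $k=0$ and $C_0=r$ we get \emph{Otto's metric} $\int_M\rho|u|^2\mu$, whose geodesic equation is Burgers' equation.
\end{example}

\begin{example}
On a surface, let
\[
Su=\tfrac12(\nabla u+\nabla u^\top)-\tfrac12(\divv u)I,\qquad \Omega u=\tfrac12(\nabla u-\nabla u^\top)
\]
be the trace-free strain rate and the spin. We call
\begin{equation}\label{eq:Gc}
G^c_\varphi(u\circ\varphi,u\circ\varphi)=2\int_M\rho\,|Su|^2\,\mu
\end{equation}
the \emph{conformal metric}.
It has order one, and it is elliptic because the symbol of $S$ multiplies lengths by $|\eta|/\sqrt2$.
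By Lemma~\ref{lem:theta} below, it satisfies Assumption~\ref{ass} with $H$ the conformal group.
For any metric on $S^2$ this group is $\Mob\cong PSL(2,\mathbb C)$.
\end{example}

Let $K_\varphi\geq1$ denote the dilatation of a surface diffeomorphism, that is, the ratio of the singular values of $D\varphi$.

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item[(I)] The conformal metric on $\Mob\backslash\Diff(S^2)$ is geodesically complete and has non-positive sectional curvature.
Its exponential map at any point is a global diffeomorphism.
Any two points are joined by a unique minimizing geodesic, and
\begin{equation}\label{eq:dist}
\dist(\varphi_0,\varphi_1)^2=\int_{S^2}\big(\log K_{\varphi_1\circ\varphi_0^{-1}}\big)^2\rho_0\,\mu .
\end{equation}
\item[(II)] Let $G$ satisfy Assumption~\ref{ass}.
Then there is a point at which its sectional curvature takes both strictly positive and strictly negative values, except in exactly two cases:
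\begin{itemize}
\item $G$ is a multiple of Otto's metric, and the sectional curvature of $M$ is everywhere non-negative or everywhere non-positive;
\item $M$ is a two-sphere, and $G$ is a multiple of the conformal metric.
\end{itemize}
\end{enumerate}
\end{maintheorem}

Both parts are proved in Section~\ref{sec:diff}.
Section~\ref{sec:dens} treats probability densities, and two technical lemmas are proved in the appendices.
Part (II) classifies curvature signs. We do not prove that $G^c$ is the only complete metric of order one.

\section{Completeness and curvature on diffeomorphisms}\label{sec:diff}

\subsection{Background on conformal structures}\label{sec:back}
Let $\HH$ be the set of positive definite symmetric $2\times2$ matrices of determinant one, with the metric
\[
|\dot h|_h^2=\tfrac12\tr\big((h^{-1}\dot h)^2\big).
\]
This is the hyperbolic plane of curvature $-1$, and $SL(2,\RR)$ acts on it isometrically by $h\mapsto B^\top hB$.
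Its geodesics are the curves $h\,e^{tE}$ with $E$ trace-free and $hE$ symmetric.
The distance $d_\HH(h_0,h_1)$ is the logarithm of the larger eigenvalue of $h_0^{-1}h_1$.

For a surface $M$, let $\Met$ be the space of smooth Riemannian metrics with area form $\mu$.
These are the sections of a bundle with fibre $\HH$, and we give $\Met$ the metric $\int_M|\dot h|_h^2\,\mu$.
Because the measure is fixed, its Levi-Civita connection, geodesics and curvature tensor are obtained fibre by fibre \cite{Eb,FG}.

\subsection{Geodesic equation}
The metric $\rho g$ has area form $\varphi_*\mu$, so we may define
\[
\Theta\colon\Diff(M)\to\Met,\qquad\Theta(\varphi)=\varphi^*(\rho g).
\]

\begin{lemma}\label{lem:theta}
Let $\varphi(t)$ be a smooth path, $u=\varphi_t\circ\varphi^{-1}$ and $h=\Theta(\varphi)$. Then
\begin{equation}\label{eq:hdot}
h^{-1}h_t=2\,\varphi^*(Su),
\end{equation}
where $Su$ is pulled back as an endomorphism field.
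The pullback under $\Theta$ of the metric of $\Met$ is $G^c$.
Moreover, $\Theta(\varphi)=\Theta(\tilde\varphi)$ if and only if $\tilde\varphi\circ\varphi^{-1}$ is conformal, and $\Theta(\varphi\circ\psi)=\psi^*\Theta(\varphi)$ for $\psi\in\Diff_\mu(M)$.
\end{lemma}

\begin{proof}
The continuity equation $\rho_t+\divv(\rho u)=0$ gives
\[
h_t=\varphi^*\big(\rho_tg+\mathcal L_u(\rho g)\big)=\varphi^*\big(\rho\,(\mathcal L_ug-(\divv u)g)\big),
\]
which is \eqref{eq:hdot}.
Hence $|h_t|_h^2=2|Su|^2\circ\varphi$, and integration against $\mu$ yields \eqref{eq:Gc}.
Two metrics with the same area form are equal exactly when they are conformal.
Finally, $\varphi\circ\psi$ and $\varphi$ have the same density.
\end{proof}

Now let $M=S^2$. Fix three distinct points, and let $\Diff_*(S^2)$ be the subgroup that fixes them.
Each $\Mob$-orbit meets this subgroup exactly once, so it is a model for $\Mob\backslash\Diff(S^2)$.
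The next lemma is a form of the Earle--Eells correspondence \cite{EE}.

\begin{lemma}\label{lem:unif}
The map $\Theta\colon\Diff_*(S^2)\to\Met$ is a diffeomorphism of Fr\'echet manifolds.
\end{lemma}

\begin{proof}
It is bijective by the uniformization theorem.
For an integer $s>2$, it extends to a smooth map from $H^s$ diffeomorphisms fixing the three points to $H^{s-1}$ metrics.
The extension is injective, since a conformal $C^1$ diffeomorphism is a M\"obius map.

At a smooth $\varphi$, the derivative is given by \eqref{eq:hdot}.
The operator $S$ is the $\bar\partial$ operator of the holomorphic tangent bundle.
On the sphere it is onto, and its kernel consists of the M\"obius fields, which are freely determined by their values at the three points.
So the derivative is an isomorphism.
By the inverse function theorem, $\Theta^{-1}$ is smooth near each smooth metric as a map from $H^{s-1}$ to $H^s$.
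This holds for every $s$, which proves the lemma.
\end{proof}

In the momentum form of \cite{BM}, the Euler--Lagrange equations for the energy of $G^c$ are
\begin{equation}\label{eq:momentum}
\left\{
\begin{aligned}
&m_t+\nabla_um+(\divv u)m+(\nabla u)^\top m-\rho\nabla|Su|^2=0,\\
&\rho_t+\divv(\rho u)=0,\qquad m=-2\divv(\rho\,Su).
\end{aligned}
\right.
\end{equation}
This system lies outside the local theory of \cite{BM}, which for $k=1$ requires a constant leading coefficient.
On the sphere the density drops out.

\begin{theorem}\label{thm:geo}
A smooth path in $\Diff(S^2)$ is a critical point of the energy of $G^c$ if and only if its Eulerian velocity satisfies
\begin{equation}\label{eq:frozen}
(Su)_t+\nabla_uSu=[\Omega u,Su].
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:theta} and~\ref{lem:unif}, $\Diff(S^2)\cong\Mob\times\Met$, and the energy of a path is the energy of its component $h=\Theta(\varphi)$.
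Thus the path is critical exactly when $h^{-1}h_t$ is independent of $t$.
By \eqref{eq:hdot}, this means $(\partial_t+\mathcal L_u)Su=0$.
For an endomorphism field $E$ we have $\mathcal L_uE=\nabla_uE-[\nabla u,E]$, and $[\nabla u,Su]=[\Omega u,Su]$.
\end{proof}

\subsection{Geodesic completeness}
We fix the M\"obius freedom by requiring the velocity to vanish at the three marked points.

\begin{theorem}[Global well-posedness]\label{thm:global}
Let $\rho_0$ be a smooth positive probability density on $S^2$, and let $u_0\in\X(S^2)$ vanish at the three points.
Then \eqref{eq:momentum} has a unique smooth solution with these data and with $u$ vanishing at the three points.
It exists for all $t\in\RR$ and depends smoothly on the data.
The flow of $u$ is
\begin{equation}\label{eq:formula}
\varphi(t)=\Theta^{-1}\big(g\,e^{2t\,Su_0}\big),
\end{equation}
and $\rho(t)\mu=\varphi(t)_*(\rho_0\mu)$. Furthermore,
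\[
|Su(t)|\circ\varphi(t)=|Su_0|,\qquad\log K_{\varphi(t)}=\sqrt2\,|t|\,|Su_0|.
\]
\end{theorem}

\begin{proof}
Every $\rho_0$ is the density of some diffeomorphism \cite{Mo}, and composing a path on the right with it does not change the Eulerian velocity.
So, by Theorem~\ref{thm:geo}, the system \eqref{eq:momentum} is equivalent to \eqref{eq:frozen} together with the continuity equation.

A smooth solution has a flow $\varphi(t)\in\Diff_*(S^2)$ with $\varphi(0)=\id$, and $h=\Theta(\varphi)$ satisfies $h(0)=g$ and $h^{-1}h_t=2Su_0$.
This forces \eqref{eq:formula}.
Conversely, $g\,e^{2tSu_0}$ is a smooth element of $\Met$ for every $t$.
By Lemma~\ref{lem:unif}, formula \eqref{eq:formula} defines a smooth path that depends smoothly on $u_0$.
Its velocity solves \eqref{eq:frozen} and equals $u_0$ at $t=0$, because $S$ is injective on fields vanishing at the three points.
The last two identities follow from $\varphi(t)^*Su(t)=Su_0$ and from the fact that $2Su_0$ has eigenvalues $\pm\sqrt2|Su_0|$.
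\end{proof}

Evaluating \eqref{eq:formula} amounts to solving one linear Beltrami equation.

\begin{proof}[Proof of the Main Theorem, part (I)]
The map $\Theta$ is an isometry onto $\Met$.
The exponential map of $\Met$ is the fibrewise exponential map of $\HH$.
It is defined everywhere and has a smooth inverse, the fibrewise logarithm.
For any path from $h_0$ to $h_1$,
\[
\int_0^1\!\!\int_{S^2}|h_t|_h^2\,\mu\,dt\geq\int_{S^2}d_\HH(h_0,h_1)^2\,\mu,
\]
with equality only for the fibrewise geodesic.
If $h_j=\Theta(\varphi_j)$, then $d_\HH(h_0,h_1)=\log K_{\varphi_1\circ\varphi_0^{-1}}\circ\varphi_0$.
This proves \eqref{eq:dist} and the uniqueness of minimizers.
Since the fibres have curvature $-1$, the numerator of the sectional curvature is
\[
R(u,v)=-4\int_{S^2}\rho\,\big(|Su|^2|Sv|^2-\pair{Su,Sv}^2\big)\,\mu\leq0.\qedhere
\]
\end{proof}

\subsection{Sectional curvature}\label{sec:curv}
Let $G$ satisfy Assumption~\ref{ass}. Fix $\varphi$ with density $\rho$, and write $A=A(\rho)$.
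Let $A^{-1}$ be the inverse of $A$ on $\mathfrak h^\perp$, extended by zero on $\mathfrak h$.
It is a classical pseudodifferential operator of order $-2k$, positive on $\mathfrak h^\perp$.

In the chart $\xi\mapsto\exp(\xi)\circ\varphi$, the metric is a family $G_\xi$ of bilinear forms on $\X(M)$.
Denote its derivatives at $\xi=0$ by $G'[w]$ and $G''[w,w']$.
Define the bidifferential operator $f$, the Christoffel symbol of the first kind, by
\[
\pair{f(u,v),w}_{L^2}=\tfrac12\big(G'[u](v,w)+G'[v](u,w)-G'[w](u,v)\big).
\]
The usual coordinate formula for the numerator of the sectional curvature is
\begin{equation}\label{eq:R}
\begin{aligned}
R(u,v)={}&G''[u,v](u,v)-\tfrac12G''[u,u](v,v)-\tfrac12G''[v,v](u,u)\\
&+\pair{A^{-1}f(u,v),f(u,v)}_{L^2}-\pair{A^{-1}f(u,u),f(v,v)}_{L^2}.
\end{aligned}
\end{equation}

This remains valid when $H$ is not trivial.
Indeed, let $Z(\xi)$ be the generator of $\zeta\in\mathfrak h$ in the chart.
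Differentiating $G_\xi(u,Z(\xi))=0$ gives $G'[u](u,\zeta)=-G(u,Z'[u])$, and invariance gives $G'[\zeta](u,u)=-2G(u,Z'[u])$.
Thus $f$ takes values in $\mathfrak h^\perp$.
If $u$ and $v$ are independent modulo $\mathfrak h$, we use a closed complement of $\mathfrak h$ containing them as a chart for the quotient, and obtain \eqref{eq:R}.
Such pairs are dense, so a curvature sign at $\varphi$ is a sign of \eqref{eq:R} for all $u,v$.

If $u$ and $v$ have disjoint supports, only the last term survives:
\begin{equation}\label{eq:Rdisjoint}
R(u,v)=-\pair{A^{-1}f(u,u),f(v,v)}_{L^2}.
\end{equation}
We evaluate it on oscillating fields. Suppose that $k\geq1$.
By isotropy, the principal symbol of $A$ is the bilinear form
\[
\sigma_\eta(a,b)=\alpha|\eta|^{2k}\,a\cdot b+\beta|\eta|^{2k-2}(a\cdot\eta)(b\cdot\eta),
\]
where $\alpha$ and $\beta$ are functions of the density.
By ellipticity, $\alpha>0$ and $c:=\alpha+\beta>0$.
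For any function $F$ of the density $r$, put
\[
\hat F=F-rF'.
\]

Let $\phi$ be a function without critical points on an open set $U$, let $n=\nabla\phi/|\nabla\phi|$, and let $\chi\in C_c^\infty(U)$.
Let $e$ be a unit vector field on $U$ with either $e\perp n$ (the \emph{transverse} case) or $e=n$ (the \emph{longitudinal} case).
A \emph{wave packet} is a sequence of smooth vector fields $u_N$ such that, uniformly on $M$,
\[
\nabla^ju_N=O(N^{j-k})\quad(j\leq k),\qquad
\nabla^ku_N=\sqrt2\,\chi\cos(N\phi+\tfrac{k\pi}2)\,e\otimes n^{\otimes k}+O(N^{-1}).
\]
An example supported in $\supp\chi$ is $u_N=\sqrt2\,\chi\,(N|\nabla\phi|)^{-k}\cos(N\phi)\,e$.
The \emph{stress} of the packet is $\Sigma=\chi^2T$, where $T$ is given in the two cases by
\begin{equation}\label{eq:T}
\begin{aligned}
T_\perp&=k\alpha\,n\otimes n-\alpha\,e\otimes e-\tfrac12\hat\alpha I,\\
T_\parallel&=
\begin{cases}
(k-1)c\,n\otimes n-\tfrac12\hat c\,I,&k\geq2,\\
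-\rho\,C_1'(\rho)(n\otimes n)-\tfrac12\hat c\,I,&k=1.
\end{cases}
\end{aligned}
\end{equation}
For endomorphism fields, set $B(\Sigma_1,\Sigma_2)=\pair{A^{-1}\nabla^*\Sigma_1,\nabla^*\Sigma_2}_{L^2}$, where $\nabla^*=-\divv$.

\begin{lemma}[Wave packets]\label{lem:packet}
If $u_N$ is a wave packet with stress $\Sigma$, then $f(u_N,u_N)\to\nabla^*\Sigma$ as distributions. In particular $\nabla^*\Sigma\in\mathfrak h^\perp$.
If $u_N$ and $v_N$ are wave packets with stresses $\Sigma_1$ and $\Sigma_2$, supported in two fixed disjoint compact sets, then
\[
R(u_N,v_N)\to-B(\Sigma_1,\Sigma_2).
\]
\end{lemma}

The proof is in Appendix~\ref{app:packet}.
Consequently, if the curvature has one sign at $\varphi$, there is an $\varepsilon\in\{\pm1\}$ such that
\begin{equation}\label{eq:sign}
\varepsilon B(\chi_1^2T_1,\chi_2^2T_2)\geq0\qquad\text{whenever }\supp\chi_1\cap\supp\chi_2=\emptyset .
\end{equation}
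We now treat the orders $k\geq2$, $k=1$ and $k=0$ in turn.
A bar denotes the mean of a $2\pi$-periodic function.

\begin{theorem}\label{thm:high}
If $k\geq2$, then \eqref{eq:sign} fails at the identity for both values of $\varepsilon$, even for longitudinal stresses alone.
Hence the curvature takes both signs there.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:sign} holds for longitudinal stresses.

We first remove the condition on the supports.
Choose a Morse function $\psi$, and smooth periodic functions $b_1,b_2$ with disjoint supports and $\overline{b_j^2}=1$.
For arbitrary $\chi_1,\chi_2$, the functions $\chi_jb_j(l\psi)$ have disjoint supports, and their squares converge weakly in $L^2$ to $\chi_j^2$ as $l\to\infty$.
The operator $\nabla A^{-1}\nabla^*$ has order $2-2k<0$, so it is compact on $L^2$.
Therefore $\varepsilon B\geq0$ on all pairs of longitudinal stresses.

Next we use Nash's decomposition of a metric into primitive ones \cite{Na}: there are finitely many $\phi_j$ and $\chi_j\not\equiv0$ as above with $\sum_j\chi_j^2\,n_j\otimes n_j=I$.
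At the identity $\rho\equiv1$, so $c$ and $\hat c$ are constants.
The corresponding stresses $\Sigma_j$ therefore satisfy
\[
\sum_j\Sigma_j=\big((k-1)c-\tfrac d2\hat c\big)I,\qquad\nabla^*\sum_j\Sigma_j=0.
\]
For any $\tau\in C^\infty(M)$, split $\Sigma_1$ into the stresses $\Sigma'=(\cos^2\tau)\Sigma_1$ and $\Sigma''=(\sin^2\tau)\Sigma_1$. Then
\[
0=B(\Sigma',\Sigma')+B(\Sigma',\Sigma'')+\sum_{j>1}B(\Sigma',\Sigma_j).
\]
All terms have the same sign, so $B(\Sigma',\Sigma')=0$.
Since $\nabla^*\Sigma'\in\mathfrak h^\perp$, we get $\nabla^*\Sigma'=0$.
Taking $\tau=0$ gives $\nabla^*\Sigma_1=0$, and then $\Sigma_1\nabla(\cos^2\tau)=0$ for every $\tau$.
Thus $\Sigma_1=0$.
This is impossible, because $d\geq2$ and $T_\parallel$ has two eigenvalues that differ by $(k-1)c>0$.
\end{proof}

\begin{theorem}\label{thm:one}
Let $k=1$, and suppose that at each point the curvature has one sign.
Then $M$ is a two-sphere and $G$ is a multiple of $G^c$.
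\end{theorem}

\begin{proof}
\emph{Step 1: a symbol is independent of the direction.}
Fix $\varphi$. Let $T_1,T_2$ be fields of the form \eqref{eq:T} on a common open set $U$.
The operator $\nabla A^{-1}\nabla^*$ now has order zero.
Its principal symbol, paired with $T_1$ and $T_2$, is the even function, homogeneous of degree zero, given for $|\eta|=1$ by
\begin{equation}\label{eq:m}
\mathfrak m(\eta)=\frac1\alpha\Big(T_1\eta\cdot T_2\eta-\frac\beta c\,(\eta\cdot T_1\eta)(\eta\cdot T_2\eta)\Big).
\end{equation}
Let $F=\chi^2$ with $\chi\in C_c^\infty(U)$, and let $\psi$ have no critical points on $U$.
By Lemma~\ref{lem:osc}, for smooth periodic $b_1,b_2$,
\begin{equation}\label{eq:osc}
\begin{aligned}
&\lim_{l\to\infty}B\big(Fb_1(l\psi)T_1,Fb_2(l\psi)T_2\big)\\
&\qquad=\bar b_1\bar b_2\,B(FT_1,FT_2)+\big(\overline{b_1b_2}-\bar b_1\bar b_2\big)\int_M\mathfrak m(\nabla\psi)F^2\mu .
\end{aligned}
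\end{equation}
Take $b_1,b_2$ to be squares of smooth functions, with disjoint supports and mean one. Then \eqref{eq:sign} gives
\[
\varepsilon\Big(B(FT_1,FT_2)-\int_M\mathfrak m(\nabla\psi)F^2\mu\Big)\geq0 .
\]
In this inequality replace $F$ by $Fb(l\tilde\psi)$.
Here $\tilde\psi$ is a second function without critical points, and $b$ is the square of a smooth function, with $\overline{b^2}=1$ and $\bar b=\delta$.
Let $l\to\infty$, using \eqref{eq:osc}, and then let $\delta\to0$. We obtain
\[
\varepsilon\int_M\big(\mathfrak m(\nabla\tilde\psi)-\mathfrak m(\nabla\psi)\big)F^2\mu\geq0 .
\]
Exchanging $\psi$ and $\tilde\psi$ shows that equality holds.
Since $U$, $\chi$ and the two functions are arbitrary, $\mathfrak m(\eta)$ is independent of $\eta$ at each point.
The density at a given point can be any $r>0$, so the identities derived next hold for all $r$.

\emph{Step 2: the leading coefficient.}
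Take $T_1=T_2=T_\perp$.
Its eigenvalues are $\alpha-\hat\alpha/2$ on $n$, $-\alpha-\hat\alpha/2$ on $e$, and $-\hat\alpha/2$ on the remaining $d-2$ directions.
On a unit eigenvector with eigenvalue $\lambda$, formula \eqref{eq:m} gives $\mathfrak m=\lambda^2/c$.
Comparing $n$ with $e$ yields $\hat\alpha=0$.
A third direction would then give $0=\alpha^2/c$, so $d=2$.
At $\eta=(n+e)/\sqrt2$ we find $\mathfrak m=\alpha$, so $\alpha=\alpha^2/c$.
Hence
\[
d=2,\qquad\beta=0,\qquad\alpha=\kappa r\quad\text{for a constant }\kappa>0.
\]
By isotropy and $\beta=0$, there is a function $\gamma(r)$ such that
\[
C_1L=\alpha L+\gamma\big(L^\top-(\tr L)I\big).
\]
Then \eqref{eq:T} becomes
\[
T_\perp=\alpha\,(n\otimes n-e\otimes e),\qquad T_\parallel=-r\alpha'\,n\otimes n+r\gamma'\,e\otimes e .
\]
For $T_1=T_\perp$ and $T_2=T_\parallel$ we get $\mathfrak m(n)=-r\alpha'$ and $\mathfrak m(e)=-r\gamma'$.
Therefore $\gamma=\kappa r+\gamma_0$ with $\gamma_0$ constant.
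The eigenvalue of $C_1$ is $2\kappa r+\gamma_0$ on trace-free symmetric matrices, and $-\gamma_0$ on their orthogonal complement.
Both are non-negative for all $r>0$, so $\gamma_0=0$.
After multiplying $G$ by a constant, we have
\[
A=S^*\rho\,S+a_0(\rho).
\]

\emph{Step 3: the lower order term and the genus.}
In isothermal coordinates $(x_1,x_2)$, the phases $x_1$ and $x_2$ produce opposite tensors $T_\perp$.
So do the phases $x_1+x_2$ and $x_1-x_2$.
These tensors span the trace-free symmetric endomorphisms, and \eqref{eq:sign} is an equality for them.
A function $F$ of compact support is a difference of squares with slightly larger supports: $4F=(\theta+F)^2-(\theta-F)^2$, where the cutoff $\theta$ equals one on $\supp F$.
Using a partition of unity, we conclude that $B(\Sigma_1,\Sigma_2)=0$ for all trace-free symmetric fields with disjoint supports.

On such fields $\nabla^*=S^*$. Thus $SA^{-1}S^*$ is a local operator, and so a differential operator by Peetre's theorem \cite{Pe}.
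Having order zero, it is multiplication by its principal symbol.
The symbol of $S$ is invertible in dimension two, whence
\begin{equation}\label{eq:local}
SA^{-1}S^*=\rho^{-1}.
\end{equation}
In particular $S^*$ is injective.
Its kernel is isomorphic to the space of holomorphic quadratic differentials, which is non-zero in positive genus.
So $M$ is a sphere.

Finally, apply \eqref{eq:local} to $\rho\,Sv$.
Since $S^*\rho\,Sv=Av-a_0(\rho)v$ and $S\mathfrak h=0$, we find $SA^{-1}(a_0(\rho)v)=0$.
Hence $a_0(\rho)v$ lies in the finite-dimensional space $A(\ker S)+\mathfrak h$ for every $v\in\X(M)$.
This forces $a_0(\rho)\equiv0$, and $\rho$ was arbitrary.
\end{proof}

\begin{theorem}\label{thm:zero}
Let $k=0$, so that $G=\int_Ma(\rho)|u|^2\mu$ with $a>0$.
Unless $a(r)$ is a multiple of $r$, the curvature takes both signs at some point.
\end{theorem}

\begin{proof}
If $a$ is not a multiple of $r$, we can choose $\varphi$ and a small open set $U$ on which $\hat a(\rho)\neq0$.
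Let $J$ be the Jacobian of $x\mapsto\exp_x\xi(x)$. Then
\[
G_\xi(v,v)=\int_MJ\,a(\rho/J)\,|D\exp_\xi v|^2\,\mu .
\]
The Jacobi equation shows that, to second order in $\xi$, both $J-\det(I+\nabla\xi)$ and $|D\exp_\xi v|^2-|v|^2$ are quadratic expressions in $\xi$ without derivatives.
It follows that
\[
f(u,v)=\tfrac12\big(\hat a\,(\divv u)v+\hat a\,(\divv v)u+\nabla(\hat a\,u\cdot v)\big),
\]
and that, up to terms without derivatives,
\[
G''[w,w](u,v)=\int_M\Big(\rho^2a''(\divv w)^2+\hat a\big((\divv w)^2-\tr((\nabla w)^2)\big)\Big)\,u\cdot v\,\mu .
\]

With $\phi$, $n$, $\chi$ and $e\perp n$ as before, take
\[
u=\chi\,p(N\phi)\,n,\qquad v=\chi\,q(N\phi)\,e,
\]
where $p,q$ are periodic and $\chi\not\equiv0$.
Put $\Lambda=N|\nabla\phi|\chi^2$. Up to errors $O(1)$,
\[
f(u,v)=\tfrac12\hat a\Lambda\,p'q\,e,\qquad f(u,u)=2\hat a\Lambda\,pp'\,n,\qquad f(v,v)=\hat a\Lambda\,qq'\,n .
\]
The leading parts of $\nabla u$ and $\nabla v$ have rank one, $\divv v=O(1)$, and $u\cdot v=0$.
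Hence the only $G''$ term of size $N^2$ in \eqref{eq:R} is
\[
G''[u,u](v,v)=\int_M\rho^2a''\Lambda^2(p'q)^2\mu+O(N).
\]
Therefore
\[
\lim_{N\to\infty}\frac{R(u,v)}{N^2}
=\int_M\chi^4|\nabla\phi|^2\Big[\Big(\frac{\hat a^2}{4a}-\frac{\rho^2a''}2\Big)\overline{(p'q)^2}-\frac{2\hat a^2}a\,\overline{pp'qq'}\Big]\mu .
\]
For $q(s)=\cos s$ and $p(s)=1+\delta\cos2s$, the two means are $O(\delta^2)$ and $\delta/2+O(\delta^2)$.
So for small $\delta\neq0$ the limit has the sign of $-\delta$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (II)]
By Theorems~\ref{thm:high}, \ref{thm:one} and~\ref{thm:zero}, only multiples of Otto's metric, and of $G^c$ on the sphere, can have one sign at each point.
The latter does, by part (I).
For Otto's metric, $R(u,v)=\int_M\rho\,R_M(u,v)\,\mu$, where $R_M$ is the curvature numerator of $M$ \cite{Mi}.
Taking fields of small support, we see that this has one sign exactly when $R_M$ does.
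\end{proof}

\subsection{Outlook}
The following questions remain open here.
\begin{itemize}
\item Is $G^c$ on the sphere the only geodesically complete metric of order one under Assumption~\ref{ass}? Is there any complete metric of order below $d/2+1$ when $d\geq3$?
\item In positive genus, Lemma~\ref{lem:theta} still maps diffeomorphisms isometrically into the complete space $\Met$, but the conformal modulus of $\Theta(\varphi)$ is constrained. By Theorem~\ref{thm:one} the constraint destroys the sign of the curvature. Does it also destroy completeness?
\item Does Theorem~\ref{thm:global} survive the addition of the term $\int_M\rho|u|^2\mu$, or of a pressure? Our proof does not, since the strain rate is then no longer frozen in.
\end{itemize}

\section{Application: geometry of probability densities}\label{sec:dens}

\subsection{Background on the induced metric}
Let $P^\infty(M)$ be the space of smooth positive probability densities, and let $\pi\colon\Diff(M)\to P^\infty(M)$ send $\varphi$ to $\rho$.
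This map is onto \cite{Mo}, and $T\pi(u\circ\varphi)=-\divv(\rho u)$.
A semi-invariant metric induces
\[
\bar G_\rho(\dot\rho,\dot\rho)=\inf\big\{\pair{A(\rho)u,u}_{L^2}:-\divv(\rho u)=\dot\rho\big\}.
\]
If $H$ is trivial, then $\pi$ is a Riemannian submersion, $\bar G$ has order $k-1$, and the horizontal vectors are $\big(A(\rho)^{-1}(\rho\nabla p)\big)\circ\varphi$ with $p\in C^\infty(M)$; see \cite[Section~3]{BM}.

\subsection{Induced curvature}
A submersion can only raise the curvature of a horizontal plane, so $\bar G$ might have a sign even though $G$ has none.
For $k\geq2$ this never happens.

\begin{theorem}\label{thm:denscurv}
Let $G$ satisfy Assumption~\ref{ass} with $k\geq2$ and $H$ trivial.
Then the sectional curvature of $\bar G$ takes both signs at the uniform density.
\end{theorem}

\begin{proof}
Let $\Sigma_1,\Sigma_2$ be longitudinal stresses at the identity, with data $(\chi_j,\phi_j)$ and $\supp\chi_1\cap\supp\chi_2=\emptyset$. Put
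\[
p_j=\sqrt2\,c\,\chi_j\,(N|\nabla\phi_j|)^{k-1}\sin(N\phi_j),\qquad u_j=A^{-1}\nabla p_j .
\]
The principal symbol of $A^{-1}$ at $\eta$ multiplies $\eta$ by $(c|\eta|^{2k})^{-1}$.
By the expansion \eqref{eq:expansion}, $u_j$ is therefore a wave packet with stress $\Sigma_j$.
The same expansion shows that its $C^l$ norms grow at most polynomially in $N$, and that outside any neighbourhood of $\supp\chi_j$ it is $O(N^{-\infty})$ with all derivatives.
We may thus cut off $u_1$ and $u_2$ to disjoint sets, at the cost of an error $O(N^{-\infty})$ in \eqref{eq:R}.
Lemma~\ref{lem:packet} then gives $R(u_1,u_2)\to-B(\Sigma_1,\Sigma_2)$.

Extend $u_j$ to the horizontal field $X_j(\varphi)=\big(A(\rho)^{-1}(\rho\nabla p_j)\big)\circ\varphi$.
O'Neill's formula (see \cite{MMM} for weak metrics) states that the curvature numerator of $\bar G$ is
\[
\bar R=R(u_1,u_2)+\tfrac34\big\|[X_1,X_2]^{\mathrm{ver}}\big\|_G^2 .
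\]
Write $\dot\rho_j=-\divv u_j$, and let $A'$ be the derivative of $A(\rho)$ in $\rho$. At the identity,
\[
[X_1,X_2]=[u_1,u_2]+A^{-1}\big(\dot\rho_1\nabla p_2-A'[\dot\rho_1]u_2-\dot\rho_2\nabla p_1+A'[\dot\rho_2]u_1\big).
\]
Each product here contains one factor with index $1$ and one with index $2$, so the bracket is $O(N^{-\infty})$ in $C^\infty$.
Hence $\bar R\to-B(\Sigma_1,\Sigma_2)$.
A sign for $\bar R$ would imply \eqref{eq:sign} for longitudinal stresses, contradicting Theorem~\ref{thm:high}.
\end{proof}

\subsection{Induced distance}
For $G^c$ on the sphere, the elliptic estimate for $S$ shows that $\bar G$ vanishes only in the directions $\divv(\rho\zeta)$ with $\zeta$ a M\"obius field.
The distance upstairs is non-degenerate by \eqref{eq:dist}.
Nevertheless, the distance on densities collapses, as it does for the right invariant $L^2$ metric on diffeomorphisms \cite{MM}.

\begin{theorem}\label{thm:vanish}
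For any $\rho_0,\rho_1\in P^\infty(S^2)$, there are smooth paths in $\Diff(S^2)$ of arbitrarily small $G^c$-length whose densities run from $\rho_0$ to $\rho_1$.
\end{theorem}

\begin{proof}
Choose $\varphi_j$ with density $\rho_j$, and let $h_j=\Theta(\varphi_j)$.
It suffices to find $\psi\in\Diff_\mu(S^2)$ with $\psi^*h_1$ arbitrarily close to $h_0$ in $\Met$.
Indeed, the geodesic between them lifts to a path of the same length from $\varphi_0$ to a M\"obius map composed with $\varphi_1\circ\psi$.
Composing on the left with a path in $\Mob$ removes that map without changing the length.

Let $D=\max d_\HH(h_0,h_1)$ and $0<\delta<1/2$.
Up to a null set, divide $S^2$ into finitely many open pieces $Q$, each lying in an area preserving chart in which $h_0$ and $h_1$ vary by less than $\delta$ as $\HH$-valued functions.
Pick $x_Q\in Q$.
After a linear area preserving change of coordinates, the midpoint of $h_0(x_Q)$ and $h_1(x_Q)$ is the identity matrix.
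Then, with $O$ the rotation by $\pi/2$,
\[
O^\top h_1(x_Q)\,O=h_1(x_Q)^{-1}=h_0(x_Q).
\]

By Vitali's covering theorem, finitely many disjoint closed Euclidean discs in $Q$ cover all but a fraction $\delta$ of its area.
In a disc of radius $\varrho$, with complex coordinate $z$ vanishing at its centre, set
\[
\psi(z)=e^{i\vartheta(|z|/\varrho)}z .
\]
Here $\vartheta$ is smooth, equals $\pi/2$ on $[0,1-\delta]$, vanishes near $1$, and satisfies $|\vartheta'|\leq2/\delta$.
Let $\psi$ be the identity outside the discs.
Then $\psi\in\Diff_\mu(S^2)$, and $\|D\psi\|\leq3/\delta$ in these coordinates.

On the inner discs $|z|\leq(1-\delta)\varrho$ we have $d_\HH(\psi^*h_1,h_0)\leq2\delta$.
The remaining set has area at most $3\delta$, and on it $d_\HH(\psi^*h_1,h_0)\leq D+1+2\log(3/\delta)$.
Thus
\[
\int_{S^2}d_\HH(\psi^*h_1,h_0)^2\mu\leq4\delta^2+3\delta\big(D+1+2\log(3/\delta)\big)^2,
\]
which tends to zero with $\delta$.
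\end{proof}

\appendix

\section{The stress of a wave packet}\label{app:packet}

\begin{proof}[Proof of Lemma~\ref{lem:packet}]
We first compute $G'$.
Along the line $\xi=tw$, a constant vector $u$ of the chart is parallel to first order along each curve $\exp_x(tw)$.
So the corresponding Eulerian field has $t$-derivative $-\nabla_wu$ at $t=0$, while the density has derivative $-\divv(\rho w)$.
Differentiate \eqref{eq:G}, and add the vanishing integral of $\divv\big(w\,\pair{C_i\nabla^iu,\nabla^iv}\big)$.
Since isotropic tensors are parallel, this gives
\begin{equation}\label{eq:firstvar}
\begin{aligned}
G'[w](u,v)=\sum_{i=0}^k\int_M\Big(&(\divv w)\pair{\hat C_i\nabla^iu,\nabla^iv}
-\pair{C_i[\nabla^i,\nabla_w]u,\nabla^iv}\\
&-\pair{C_i\nabla^iu,[\nabla^i,\nabla_w]v}\Big)\mu .
\end{aligned}
\end{equation}
By the Leibniz rule and the Ricci identity, $[\nabla^i,\nabla_w]u$ is the same sum of contractions of $\nabla^jw\otimes\nabla^{i+1-j}u$, $1\leq j\leq i$, as in Euclidean space, plus curvature terms with at most $i-1$ derivatives of $u$.
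In those curvature terms $w$ is not differentiated.

Fix $w\in\X(M)$, write $W=\nabla w$, and consider
\[
\pair{f(u_N,u_N),w}_{L^2}=G'[u_N](u_N,w)-\tfrac12G'[w](u_N,u_N).
\]
Each term contains two copies of $u_N$, each differentiated at most $k$ times.
A term tends to zero unless both copies carry exactly $k$ derivatives.
In the remaining terms, $2\cos^2(N\phi+k\pi/2)$ converges weakly to $1$.
The limit is thus an integral against $\chi^2\mu$, to which we have the following contributions.
\begin{itemize}
\item The divergence term of $-\tfrac12G'[w](u_N,u_N)$ gives $-\tfrac12\hat\sigma_n(e,e)\tr W$.
\item Its commutator terms, with $i=k$ and $j=1$, give $\tfrac12\partial_s|_{s=0}\,\sigma_{n+sW^\top n}(e,e)$.
\item The last commutator in $G'[u_N](u_N,w)$, with $i=j=k$, gives $-\sigma_n(e,We)$.
\item The other two terms of $G'[u_N](u_N,w)$ carry at most $k+1$ derivatives on the two copies together. They contribute only if $k=1$, and then give $(e\cdot n)\pair{(\hat C_1-C_1)(e\otimes n),W}$.
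\end{itemize}
For $e\perp n$ the sum is
\[
k\alpha\,n\cdot Wn-\alpha\,e\cdot We-\tfrac12\hat\alpha\tr W.
\]
For $e=n$ it is $(k-1)c\,n\cdot Wn-\tfrac12\hat c\tr W$, with the extra term $-\rho\pair{C_1'(n\otimes n),W}$ when $k=1$.
In each case the sum equals $\pair{T,W}$ with $T$ as in \eqref{eq:T}.
This proves the first assertion.

For the second, $f(u_N,u_N)$ and $f(v_N,v_N)$ converge as distributions and are supported in fixed disjoint compact sets.
The Schwartz kernel of $A^{-1}$ is smooth off the diagonal.
Hence $A^{-1}f(u_N,u_N)$ converges in $C^\infty$ near the second set, and we may pass to the limit in \eqref{eq:Rdisjoint}.
\end{proof}

\section{Oscillation lemma}\label{app:osc}

We use the standard expansion of a classical pseudodifferential operator $P$ of order $\nu$ on a closed manifold \cite{Ho}.
If $F$ is a smooth section and the real function $\psi$ has no critical points on $\supp F$, then
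\begin{equation}\label{eq:expansion}
e^{-iN\psi}P(e^{iN\psi}F)\sim\sum_{j\geq0}N^{\nu-j}F_j\qquad\text{in }C^\infty\text{ as }N\to\infty .
\end{equation}
Here $\supp F_j\subset\supp F$, and $F_0=\sigma_P(d\psi)F$, where $\sigma_P$ is the principal symbol.

\begin{lemma}\label{lem:osc}
Let $P$ have order zero and an even principal symbol.
Let $F,\tilde F$ be smooth sections on whose supports $d\psi\neq0$, and let $b_1,b_2$ be continuous $2\pi$-periodic functions. Then, as $l\to\infty$,
\[
\pair{P(b_1(l\psi)F),b_2(l\psi)\tilde F}_{L^2}\to
\bar b_1\bar b_2\pair{PF,\tilde F}_{L^2}+\big(\overline{b_1b_2}-\bar b_1\bar b_2\big)\int_M\pair{\sigma_P(d\psi)F,\tilde F}\,\mu .
\]
\end{lemma}

\begin{proof}
Since $P$ is bounded on $L^2$, we may assume that $b_1$ is a trigonometric polynomial.
Apply \eqref{eq:expansion} to each non-constant Fourier mode.
The symbol is even and homogeneous of degree zero, so it takes the same value for all of them. Thus
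\[
P(b_1(l\psi)F)=\bar b_1\,PF+\big(b_1(l\psi)-\bar b_1\big)\sigma_P(d\psi)F+o(1)\qquad\text{in }L^2 .
\]
Pair this with $b_2(l\psi)\tilde F$, and use that $b(l\psi)$ converges weakly to $\bar b$ where $d\psi\neq0$, for every continuous periodic $b$.
\end{proof}

\end{document}
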